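\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_l}
\newcommand{\GQ}{\mathrm{Gal}(\overline{\Q}/\Q)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}[1]{\mathfrak{c}_{#1}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Strong modularity in all weights and characteristics]{Strong modularity of reducible Galois representations in all weights and characteristics}
\author{Claude}
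\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho\colon\GQ\to\GL_2(\Fbar)$ be an odd sum of two characters, of Serre weight $k$. For $l>k+1$, Billerey and Menares decided when $\rho$ arises from a cusp form with the level, weight and character prescribed by Serre. We settle this question for every weight and every prime $l$, including $2$ and $3$. We also show that the least weight in which $\rho$ arises with its Serre level and character is $k$ or $lk$, outside one explicit family.

More generally, for every $l$ and every such $\rho$, we determine all the spaces $S_{k'}(M,\chi)$ with $k'\geq2$ from which $\rho$ arises. The character is arbitrary and the level may be divisible by any power of $l$.

The proofs combine constant terms of Eisenstein series in small weight with an Euler characteristic computation in group cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

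Throughout, $l$ is an arbitrary prime. We fix an isomorphism $\C\simeq\overline{\Q}_l$. We write $v$ for the resulting valuation, $\Fbar$ for its residue field, and a bar for reduction. Dirichlet characters are viewed as Galois characters through arithmetic Frobenius elements, and $\omega$ is the mod~$l$ cyclotomic character. Our subject is the continuous odd representations
\[
\rho=\nu_1\oplus\nu_2\colon\GQ\longrightarrow\GL_2(\Fbar),\qquad \nu_i=\eps_i\omega^{a_i}.
\]
Here $\eps_i$ is unramified at $l$ and $a_i$ is an integer modulo $l-1$. Oddness is no condition when $l=2$. A \emph{numbering} is a choice of which summand is called $\nu_1$.

Let $k\geq2$ and let $\chi$ be a Dirichlet character modulo $M$ with $\chi(-1)=(-1)^k$. We say that $\rho$ \emph{arises from} $S_k(M,\chi)$ if this space of cusp forms contains an eigenvector of the $T_p$, $p\nmid Ml$, whose semi-simple mod~$l$ representation is $\rho$. Serre \cite[\S\S1--2]{Ser87} attaches to $\rho$ a type $(N,k,\eps)$. Here $N$ is the product of the conductors of $\eps_1$ and $\eps_2$, and $\eps=\eps_1\eps_2$. If $0\leq a_1\leq a_2\leq l-2$, the weight is $1+la_1+a_2$, except that it is $l$ when $a_1=a_2=0$. Following \cite{BM18}, we call $\rho$ \emph{strongly modular} if it arises from $S_k(N,\tilde\eps)$, where $\tilde\eps$ is the multiplicative lift of $\eps$.

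Billerey and Menares \cite[Thm.~1]{BM18} characterized strong modularity when $l>k+1$, extending a result of Ribet \cite{Rib75} for $N=1$. In that range $\rho=\eps_1\oplus\eps_2\omega^{k-1}$. With $\eta=\eps_2/\eps_1$, their condition is that the mod~$l$ Bernoulli number $B_{k,\eta}$ vanishes or that $\eta(p)p^k=1$ for a prime $p\mid N$. Their hypothesis leaves out the primes $2$ and $3$, the weights $l-1$ and $l$, and all $\rho$ whose two summands ramify at $l$.

To remove it, put, for a primitive Dirichlet character $\psi$,
\[
\Lambda_M(h,\psi)=\frac{B_{h,\psi}}{2h}\prod_{p\mid M,\ p\neq l}\bigl(1-\psi(p)p^h\bigr),
\]
where $B_{h,\psi}$ is the generalized Bernoulli number. An odd mod~$l$ character $\nu$ can be written uniquely as $\eta\omega^{h-1}$ with $\eta$ unramified at $l$ and $2\leq h\leq l$. Let $\psi$ be the primitive multiplicative lift of $\eta$. We call $\nu$ \emph{$M$-irregular} if $v(\Lambda_M(h,\psi))>0$. We call $\rho$ \emph{exceptional} if $\rho\simeq\omega^a\oplus\omega^{a+1}$ for some $a$, which we take in $\{1,\dots,l-1\}$.

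\begin{theorem}\label{thm1}
Let $l$ be any prime and let $\rho$ have Serre type $(N,k,\eps)$. Let $k_{\min}$ be the least $k'\geq2$ such that $\rho$ arises from $S_{k'}(N,\tilde\eps)$.
\begin{enumerate}
\item Suppose that $\rho$ is not exceptional. It is strongly modular if and only if either $\nu_1$ and $\nu_2$ both ramify at $l$, or, for some numbering, $\nu_1$ is unramified at $l$ and $\nu_2/\nu_1$ is $N$-irregular. In that case $k_{\min}=k$. Otherwise $k_{\min}=lk$.
\item An exceptional $\rho$ is never strongly modular. It has $k_{\min}=(a+1)(l+1)$ if $l\geq5$, and $k_{\min}=12$ if $l\leq3$.
\end{enumerate}
\end{theorem}

The condition of \cite{BM18} does not persist unchanged. Let $l\geq5$ and let $\eps_1$ have prime conductor $p$. The representation $\eps_1\oplus\eps_1\omega^{-1}$ has weight $k=l-1$ and always satisfies $\eta(p)p^k=1$. By Theorem~\ref{thm1} and the von Staudt--Clausen theorem, it is strongly modular exactly when $p^{l-1}\equiv1\pmod{l^2}$.

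We deduce Theorem~\ref{thm1} from a description of all the spaces from which $\rho$ arises. Call $(M,k,\chi)$ \emph{admissible} if
\[
k\geq2,\qquad\chi(-1)=(-1)^k,\qquad N\mid M,\qquad\det\rho=\overline\chi\,\omega^{k-1}.
\]
These conditions are necessary for $\rho$ to arise from $S_k(M,\chi)$, the third one by results of Carayol \cite{Car86,Car89}.

\begin{theorem}\label{thm2}
Let $l$ be any prime, let $\rho$ be non-exceptional and let $(M,k,\chi)$ be admissible. Then $\rho$ arises from $S_k(M,\chi)$ if and only if at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $l^2$ divides $M$.
\item Some integer $j\geq1$ congruent to $a_1$ or $a_2$ modulo $l-1$ satisfies
\[
j\leq\frac{k-1}{l+1}\quad\text{if }l\nmid M,\qquad\qquad j\leq k-2\quad\text{if }l\mid M.
\]
\item For some numbering, $\nu_2/\nu_1$ is $M$-irregular and one of $\nu_1$, $\nu_1/\overline\chi$ is unramified at $l$.
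\end{enumerate}
\end{theorem}

For the exceptional representations we need one more term. An integer $M$ prime to $l$ is \emph{Eisenstein} if $\omega$ is $M$-irregular and $M$ is neither of the following:
\begin{itemize}
\item a prime such that $l$ does not divide the numerator of $(M-1)/12$;
\item for $l=3$, a product of two distinct primes, each congruent to $2$ or $5$ modulo $9$.
\end{itemize}

\begin{theorem}\label{thm3}
Let $\rho=\omega^a\oplus\omega^{a+1}$ with $1\leq a\leq l-1$, and let $(M,k,\chi)$ be admissible. The criterion of Theorem~\ref{thm2} holds outside the three situations below, in which the answer is as stated.
\begin{enumerate}
\item $M=l^n$ with $n\geq0$. If $l\leq3$, then $\rho$ arises if and only if $S_k(M,\chi)\neq0$. If $l\geq5$, it arises exactly in the following cases: $n=0$ and $k\geq(a+1)(l+1)$; $n=1$ and $k\geq a+3$; $n=k=2$, $\chi$ is primitive and $a\neq l-1$; $n=2$ and $k\geq3$; $n\geq3$.
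\item $\rho=\one\oplus\omega$, $k=2$, and $M>1$ is prime to $l$. If $\chi=\one$, then $\rho$ arises if and only if $M$ is Eisenstein. If $\chi\neq\one$, it arises if and only if $M$ is Eisenstein and at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item a proper divisor of $M$ is Eisenstein;
\item $\chi(\gamma_{22})\neq1$ for some elliptic element $\gamma=(\gamma_{ij})$ of $\Gamma_0(M)$;
\item $v(\Lambda_M(2,\chi))>v(\zeta-1)$, where $\chi$ is taken primitive and $\zeta$ generates its image.
\end{enumerate}
\item $(M,k,\chi)$ appears in the following table, where $p$ is a prime. Then $\rho$ does not arise.
\[
\begin{array}{c|l|l|l}
l&p&(M,k)&\text{conductor of }\chi\\\hline
2&3\bmod8&(p,4),\ (p,5),\ (2p,3),\ (4p,2)&\text{any}\\
2&3\bmod8&(8p,2)&4p\\
2&5\bmod8&(p,4),\ (4p,2)&p\\
3&2,5\bmod9&(p,6),\ (3p,3),\ (9p,2)&1\text{ or }3
\end{array}
\]
\end{enumerate}
\end{theorem}

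Theorems~\ref{thm2} and~\ref{thm3} leave no case open in weight at least $2$, and they contain both main theorems of \cite{BM18}. We do not treat weight one. Nor do we require the eigenform to be new, although this is automatic for $M=N$. Newforms of non-optimal level are studied in \cite{BM16,Yoo19,Deo,FR,LPW}.

Some special cases are not new. When both summands ramify at $l$ and $l\nmid M$, it is classical that the operator $q\,d/dq$ turns Eisenstein series into mod~$l$ cusp forms; see \cite{Mam} for related results on Katz forms. We claim no originality for the case $\chi=\one$ of Theorem~\ref{thm3}(2). It is Mazur's theorem \cite{Maz77} for prime $M$, and for composite $M$ it is close to work of Ribet and Yoo \cite{Yoo19}, Ohta \cite{Oht14}, and Lang and Wake \cite{LW22}. For prime $M$ and $l\geq5$, condition (iii) is a form of Merel's criterion for Mazur's cuspidal Eisenstein Hecke algebra to have rank at least two; see \cite{Mer96}, \cite[\S1.5]{WWE20} and \cite{LMP}.

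The proof has two parts. For $k\leq l+1$ and $l\nmid M$ we compare a cusp form with an Eisenstein series, as in \cite{BM18}, and we use the constant term formula proved there. Theorems of Deligne and Fontaine replace the injectivity of $q\,d/dq$, and deleting the Euler factors at the level replaces the local analysis at bad primes. All other weights, levels and characters are then reached by counting. The $\rho$-part of an Euler characteristic is additive in the reduction of the coefficient module, whereas the number of Eisenstein series is not. The discrepancy is made up of cusp forms.

This passage to small weights in cohomology is due to Ash and Stevens \cite{AS86}. Bergdall and Pollack \cite{BP19,BP21} used it to obtain dimension formulas for $l\geq5$, including for reducible representations. Lang, Pollack and Wake \cite{LPW} count congruences in a similar spirit at primes different from $l$. Our formula allows any power of $l$ in the level, any character, and $l=2,3$. The treatment of elliptic elements adapts the argument of Serre and Carayol on change of character; see \cite{Car89} and \cite[\S1]{Edi97}.

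Section~\ref{s:eis} deals with Eisenstein series and small weights. The dimension formula is established in Section~\ref{s:coh}, and the theorems are proved in Section~\ref{s:proofs}.

\section{Bernoulli numbers and Eisenstein congruences}\label{s:eis}

\subsection{Notation and known results}

For a modular form $G$ of weight $k$, let $\ct(G)$ be the least valuation of the constant terms of the forms $G|_k\gamma$, $\gamma\in\SL_2(\Z)$. We write $G\equiv G'$ if the $q$-expansions at $\infty$ are integral and have the same reduction. We put $\alpha_mG(z)=G(mz)$. We use the following results.

\begin{enumerate}[\rm(A)]
\item (\cite[Lem.~6.11]{DS74}.) A system of Hecke eigenvalues occurring in the reduction of a lattice of cusp forms lifts to a system occurring in that space of cusp forms.
\item (Deligne, Fontaine; \cite[Thms.~2.5 and 2.6]{Edi92}.) Let $F$ be a newform of level prime to $l$ and weight $2\leq k\leq l+1$. If $v(a_l(F))>0$, its mod~$l$ representation is irreducible at $l$. Otherwise it has an unramified constituent at $l$ on which Frobenius acts by $\overline{a_l(F)}$.
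\item (\cite[Thm.~(A)]{Car86}.) If $p\neq l$ exactly divides the level of a newform $F$, the $l$-adic representation of $F$ has, at $p$, an unramified quotient of dimension one on which Frobenius acts by $a_p(F)$.
\item (\cite[II.9.7, II.14.1]{Maz77}.) For a prime $p\neq l$, the representation $\one\oplus\omega$ arises from $S_2(p,\one)$ if and only if $l$ divides the numerator of $(p-1)/12$.
\end{enumerate}

\begin{lemma}\label{katz}
Let $l\nmid M$ and let $G\in M_k(M,\chi)$, $k\geq2$, have integral $q$-expansion. Let $k'\geq2$ be congruent to $k$ modulo $l-1$.
\begin{enumerate}
\item If $G\equiv G'$ for a form $G'$ of weight $k'$ and level prime to $l$ with $\ct(G')>0$, then $\ct(G)>0$.
\item Suppose that $G$ is an eigenvector of the $T_p$, $p\nmid Ml$, with $a_1(G)=1$ and $\ct(G)>0$. Suppose that $k'\geq k$, and that $M>1$ or $l\geq5$. Then there is a cuspidal eigenform of weight $k'$ and level $M$ whose character and eigenvalues are congruent to those of $G$.
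\end{enumerate}
\end{lemma}

\begin{proof}
By the $q$-expansion principle \cite[\S12.3]{DI95}, $G$ reduces to a Katz modular form over $\Fbar$, which is cuspidal exactly when $\ct(G)>0$. The Hasse invariant has weight $l-1$ and $q$-expansion $1$ at every cusp. In (1) the two reductions differ by a power of it, whence the claim. In (2), multiply by a power of it to reach weight $k'$. Katz cusp forms of weight at least $2$ on $\Gamma_1(M)$ lift to characteristic zero when $M>1$ or $l\geq5$ \cite[Lem.~1.9]{Edi97}. Now apply (A) to the $T_p$ and the diamond operators.
\end{proof}

We have $\Lambda_M(2,\one)=\frac1{24}\prod(1-p^2)$. So for $l\geq5$, the character $\omega$ is $M$-irregular if and only if $M$ has a prime factor $p\equiv\pm1\pmod l$. For $l=2$ (resp.\ $l=3$), it is so if and only if $M$ has two prime factors other than $l$, or one congruent to $\pm1$ modulo $8$ (resp.\ $9$). We also have
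\begin{equation}\label{kummer}
v(\Lambda_M(2,\one))>0\iff v\bigl(\Lambda_M(\max(l+1,4),\one)\bigr)>0.
\end{equation}
For $l\geq5$ this is Kummer's congruence. For $l\leq3$ the ratio of the two numbers is $-\frac1{10}\prod(1+p^2)$, and $v(1+p^2)=v(10)$. So the two valuations are both negative, equal, or both positive, according as the product has no factor, one factor, or several.

\subsection{Constant terms}

Let $\chi_1,\chi_2$ be primitive characters whose conductors $\cond1,\cond2$ are prime to $l$. Let $k\geq2$ satisfy $\chi_1\chi_2(-1)=(-1)^k$, and let $\psi$ be the primitive character attached to $\chi_2/\chi_1$. Put
\[
E_k^{\chi_1,\chi_2}=a_0+\sum_{n\geq1}\Bigl(\sum_{m\mid n}\chi_1(n/m)\chi_2(m)m^{k-1}\Bigr)q^n,
\]
where $a_0=-B_{k,\chi_2}/2k$ if $\chi_1=\one$ and $a_0=0$ otherwise. Let $P$ and $Q$ be finite sets of primes not dividing $l\cond1$ and $l\cond2$ respectively. Define
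\[
E_k^{\chi_1,\chi_2}[P,Q]=\prod_{p\in P}\bigl(1-\chi_1(p)\alpha_p\bigr)\prod_{p\in Q}\bigl(1-\chi_2(p)p^{k-1}\alpha_p\bigr)E_k^{\chi_1,\chi_2}.
\]
We abbreviate $E_2^{\one,\one}$ to $E_2$, and in that case we require $Q\neq\emptyset$. The result is a modular form of level $\cond1\cond2\prod_Pp\prod_Qp$ and character $\chi_1\chi_2$, and an eigenform away from its level \cite[Ch.~7]{Miy06}. Its Dirichlet series is $L(s,\chi_1)L(s-k+1,\chi_2)$, with the Euler factors at $P$ removed from the first factor and those at $Q$ from the second.

\begin{prop}\label{const}
Let $G=E_k^{\chi_1,\chi_2}[P,Q]$ and $R=\cond1\cond2\prod_Pp$. Then
\[
\ct(G)=v(\Lambda_R(k,\psi))+\sum_{p\in Q,\ p\nmid R}\min\bigl\{v(p-1),\,v(1-\psi(p)p^k)\bigr\}.
\]
If $\chi_2=\one$ and $Q=\emptyset$, the constant term of $G|_k\gamma$ vanishes unless $\gamma_{21}$ is prime to $R$.
\end{prop}

\begin{proof}
We may assume $c=\gamma_{21}>0$. For $m\geq1$ put $c'=c/\gcd(c,m)$ and $m'=m/\gcd(c,m)$. By \cite[Prop.~4]{BM18}, the constant term of $(\alpha_mE_k^{\chi_1,\chi_2})|_k\gamma$ is zero if $\cond2\nmid c'$, and otherwise equals
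\[
C\,\chi_2(\gamma_{22})\,\chi_1(c'/\cond2)\,\chi_2^{-1}(m')\,m'^{-k}.
\]
Here $C$ is independent of $\gamma$ and $m$. It equals $\Lambda_{\cond1\cond2}(k,\psi)$ up to roots of unity, Gauss sums and powers of primes dividing $\cond1\cond2$, all of which are units. The same formula holds for the non-holomorphic form $E_2+1/(8\pi\,\mathrm{Im}\,z)$, by its transformation law. So it may also be used for $E_2[P,Q]$.

Thus only $c=\cond2\prod p^{x_p}$ with all $x_p\geq0$ can contribute. For a prime $p$, put $y=\chi_1(p)$ and $z=\chi_2^{-1}(p)p^{-k}$, with $z=0$ if $p\mid\cond2$. Define $f_p(0)=1$, and $f_p(x)=y^x$, $f_p(-x)=z^x$ for $x>0$. In all cases the constant term above is
\[
C\chi_2(\gamma_{22})\prod_pf_p(x_p-\mathrm{ord}_p\,m).
\]
So $\alpha_p$ shifts the argument of $f_p$. Since $\chi_2(p)p^{k-1}=1/(pz)$ for $p\in Q$, the constant term of $G|_k\gamma$ is $C\chi_2(\gamma_{22})\prod f_p^*(x_p)$, where $f_p^*$ is given by
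\[
\begin{array}{l|c|c|c}
&x=0&x=1&x\geq2\\\hline
p\notin P\cup Q&1&y&y^x\\
p\in P\setminus Q&1-yz&0&0\\
p\in Q\setminus P&1-1/p&y-1/(pz)&y^{x-1}(y-1/(pz))\\
p\in P\cap Q&(1-yz)(1-1/p)&-(1-yz)/(pz)&0
\end{array}
\]
The $x_p$ may be chosen independently, so it suffices to minimize the valuation in each row. If $p\mid\cond1\cond2$, then $yz=0$ and the minimum is $0$. For the other $p\in P\cup Q$ we have $v(1-yz)=v(1-\psi(p)p^k)$. Both assertions follow.
\end{proof}

\subsection{Weights at most $l+1$}

\begin{prop}\label{small}
Suppose that $l\nmid M$, $N\mid M$, $2\leq k\leq l+1$ and $a_1+a_2\equiv k-1\pmod{l-1}$. If $\rho$ arises from $S_k(M,\chi)$ for some $\chi$, then for some numbering $\nu_1$ is unramified at $l$ and $\nu_2/\nu_1$ is $M$-irregular. The converse holds unless $\rho=\one\oplus\omega$ and $k=2$.
\end{prop}

\begin{proof}
Given a numbering with $\nu_1$ unramified at $l$, write $\nu_2=\eps_2\omega^{h-1}$ with $2\leq h\leq l$. Let $\chi_i$ be the primitive multiplicative lift of $\eps_i$. Put $K=h$, unless $(N,h)=(1,2)$, in which case put $K=\max(l+1,4)$. Then $K\equiv k\pmod{l-1}$. By \eqref{kummer}, $\nu_2/\nu_1$ is $M$-irregular if and only if $v(\Lambda_M(K,\psi))>0$.

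Let $F$ be a newform of weight $k$ and level dividing $M$ that gives rise to $\rho$. By (B) there is a numbering with $\nu_1$ unramified at $l$ and $\overline{a_l(F)}=\eps_1(l)$. Assume first that $M>1$. Let $P$ (resp.\ $Q$) consist of the primes dividing $M$ but not $\cond1$ (resp.\ $\cond2$), and let $G=E_K^{\chi_1,\chi_2}[P,Q]$. Either $\chi_1\neq\one$ or $P\neq\emptyset$, so $G$ has no constant term at $\infty$. Comparing Euler factors, including the one at $l$, gives
\[
G\equiv\sum_{\gcd(n,M)=1}a_n(F)q^n.
\]
The right side is a cusp form of level prime to $l$. By Lemma~\ref{katz} and Proposition~\ref{const}, $v(\Lambda_M(K,\psi))=\ct(G)>0$.

If $M=1$, then $l\geq5$, since $S_k(1,\one)\neq0$. Apply the previous case in level $p$, where $p$ is a prime that is a primitive root modulo $l^2$. We get $v((1-p^h)B_h/2h)>0$. By von Staudt--Clausen this excludes $h=l-1$. Hence $1-p^h$ is a unit and $v(B_h/2h)>0$.

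For the converse, let $P$ be the set of primes dividing $M$ but not $N$, and let $G=E_K^{\chi_1,\chi_2}[P,\emptyset]$. Its level divides $M$, and $\ct(G)>0$ by Proposition~\ref{const}. If $l\leq3$, irregularity forces $M>1$. So Lemma~\ref{katz}(2) gives the result when $K\leq k$. The only other case is $l=2$, $\rho=\one\oplus\one$, $k=3$, $K=4$. There, choose $p\in P$ and an odd character $\xi$ modulo $p$ of $2$-power order. The form $G'=E_3^{\xi,\one}[P\setminus\{p\},\emptyset]$ satisfies $G'\equiv G$. Hence $\ct(G')>0$, and Lemma~\ref{katz}(2) applies to $G'$.
\end{proof}

\subsection{The representation $\one\oplus\omega$ in weight $2$}

For $l\nmid M$, let $g(M)$ be the dimension of the subspace of $S_2(M,\one)$ spanned by the eigenforms that give rise to $\one\oplus\omega$.

\begin{lemma}\label{three}
Let $l=3$. Let $p\not\equiv\pm1\pmod9$ and $r\equiv2\pmod3$ be distinct primes other than $3$. If a newform $F$ of weight $2$, level $pr$ and any character gives rise to $\one\oplus\omega$, then $\overline{a_r(F)}=-1$.
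\end{lemma}

\begin{proof}
By (B) and (C), $\overline{a_3(F)}=1$ and $\overline{a_r(F)}=\pm1$. If the sign were $+$, we would have $F-a_p(F)\alpha_pF\equiv G$ with $G=E_2[\{p\},\{p,r\}]$. But $\ct(G)=v((p^2-1)(r-1)/24)=0$, contrary to Lemma~\ref{katz}(1).
\end{proof}

\begin{prop}\label{wt2}
We have $g(M)>0$ if and only if $M$ is Eisenstein.
\end{prop}

\begin{proof}
For prime $M$ this is (D). By Proposition~\ref{small} we may therefore assume that $M$ is composite and that $\omega$ is $M$-irregular. Let $S$ be the set of prime factors of $M$.

Suppose that $M$ is Eisenstein. We first find an Eisenstein series $G$ of level dividing $M$ with $\ct(G)>0$. If $p^2\mid M$ for some $p$, take $G=E_2[S,\{p\}]$. If $M$ is squarefree, take $G=E_2[S\setminus\{p\},\{p\}]$ for a suitable $p\in S$, so that
\[
\ct(G)=v\Bigl(\frac{p-1}{24}\prod_{r\in S\setminus\{p\}}(r^2-1)\Bigr).
\]
For $l\geq5$, choose $p$ so that $S\setminus\{p\}$ contains a prime congruent to $\pm1$ modulo $l$. For $l=2$, or for $l=3$ and $|S|\geq3$, any $p$ will do. For $l=3$ and $S=\{p,r\}$, the hypothesis lets us assume $p\equiv1\pmod3$ or $r\equiv-1\pmod9$.

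The curve $X_0(M)$ is smooth and proper over $\Z_l$, and $G\,dq/q$ is a differential on it with at most simple poles along the cusps. Its residues vanish modulo $l$. Its reduction is thus a regular differential, and lifts to one over $\Z_l$. By (A), $g(M)>0$.

If $M$ is not Eisenstein, then $l=3$ and $M=pr$ with $p,r\equiv2$ or $5\pmod9$. We use a standard argument in the style of Ribet. An eigenform $F$ giving rise to $\one\oplus\omega$ would be new, by (D). By \cite[Prop.~2.1]{Rib76}, its $3$-adic representation has a lattice whose reduction is a non-split extension with subrepresentation $\omega$ and quotient $\one$. By Kummer theory its class is a non-zero element $x\in\Q^\times\otimes\overline{\F}_3$. The extension is unramified outside $3pr$ and finite at $3$, so $x$ has valuation zero at all primes other than $p$ and $r$ (see \cite[Prop.~8.2]{Edi92} for the prime $3$). By Lemma~\ref{three} and (C), at $p$ and at $r$ the extension also admits $\omega$ as a quotient. As $\omega$ is non-trivial there, it splits at both primes. Thus $x\in\{\pm1\}\otimes\overline{\F}_3=0$, a contradiction.
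\end{proof}

\section{Group cohomology and Hecke operators}\label{s:coh}

\subsection{The setting}

Fix an admissible triple $(M,k,\chi)$. Let $d=d_\rho(M,k,\chi)$ be the dimension of the subspace of $S_k(M,\chi)$ spanned by the eigenforms that give rise to $\rho$. Write
\[
M=M'l^n,\qquad\chi=\chi'\phi,\qquad\overline\phi=\omega^t,\qquad w=k-1+t,
\]
where $l\nmid M'$, and $\chi'$ and $\phi$ are characters modulo $M'$ and $l^n$. Then $\overline{\chi'}=\eps$ and $w\equiv a_1+a_2$. From now on, congruences between integers with no stated modulus are modulo $l-1$, and $[a\equiv b]$ is $1$ or $0$ according as the congruence holds or not. \emph{In this section we assume that $M'>1$ or $l\geq5$.}

Let $\Gamma=\Gamma_0(M')/\{\pm1\}$. Let $\Delta$ be the monoid of integer matrices $\xi$ with $M'\mid\xi_{21}$ whose determinant is positive and prime to $M'l$. Characters modulo $M'$ are viewed as characters of $\Delta$ through $\xi_{22}$. Let $U$ be a left $\Delta$-module on which $-1$ acts trivially. For $p\nmid M'l$, the elements of determinant $p$ define an operator $T_p$ on $H^i(\Gamma,U)$. On $H^0$ it is the sum of representatives $\xi$ of the cosets $\xi\Gamma$.

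For a family $\lambda=(\lambda_p)$ in $\Fbar$, a subscript $\lambda$ denotes the sum of the generalized eigenspaces whose eigenvalues reduce to $\lambda$. We put
\[
h_\lambda(U)=\dim H^1(\Gamma,U)_\lambda-\dim H^0(\Gamma,U)_\lambda.
\]
We write $\rho$ also for the family $(\nu_1(p)+\nu_2(p))$.

Let $I_\phi$ be the representation of $\GL_2(\Z/l^n\Z)$ induced from the character $\xi\mapsto\phi(\xi_{22})$ of the upper triangular subgroup. Put $W=\Sym^{k-2}\otimes I_\phi$, a representation of $\GL_2(\Z_l)$ over $\overline{\Q}_l$, and $V=W\otimes\chi'$. Shapiro's lemma and the Eichler--Shimura isomorphism (see \cite{AS86}) give a Hecke isomorphism
\begin{equation}\label{ES}
H^1(\Gamma,V)\simeq S_k(M,\chi)\oplus M_k(M,\chi).
\end{equation}
The space $H^0(\Gamma,V)$ is zero unless $k=2$ and $\chi=\one$. In that case it is a line on which $T_p=1+p$.

The irreducible representations of $\GL_2(\F_l)$ over $\Fbar$ are the $\sigma=\Sym^r\otimes\Det^i$ with $0\leq r\leq l-1$ and $i$ taken modulo $l-1$. We call $i$ the \emph{exponent} of $\sigma$. Let $m_\sigma$ be the multiplicity of $\sigma$ in the reduction $\overline W$ of $W$. If $m_\sigma>0$, the central character gives $r+2i\equiv w-1$. We then choose a lift $\chi_\sigma$ of $\eps$, modulo $M'$, of parity $(-1)^r$. We take the multiplicative lift, except that for $l=2$ and $r=1$ we multiply it by an odd character of $2$-power order. Put
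\[
V_\sigma=\Sym^r\otimes\Det^i\otimes\chi_\sigma\quad\text{over }\overline{\Q}_l,\qquad s_\sigma=d_{\rho\otimes\omega^{-i}}(M',r+2,\chi_\sigma).
\]
Twisting by $\Det^i$ multiplies $T_p$ by $p^i$.

\subsection{Elliptic elements}

\begin{lemma}\label{H2}
Let $m_\sigma>0$ and suppose that $H^2(\Gamma,\sigma\otimes\eps)_\lambda\neq0$. Then $l\leq3$. If $\eps=\one$, then $\lambda_p=1+p$ for all $p$. If $\lambda=\rho$, then $\rho=\one\oplus\omega$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is a free product of cyclic groups of order $2$, $3$ or $\infty$. So a $\lambda$-eigenvector $z\in H^2$ has non-zero restriction to a subgroup $C$ of order $l$, and $l\leq3$. The preimage of $C$ in $\Gamma_0(M')$ generates a ring of matrices $R$, isomorphic to $\Z[\sqrt{-1}]$ if $l=2$ and to $\Z[e^{2\pi i/3}]$ if $l=3$.

By the double coset formula, $(T_pz)|_C$ is a sum of corestrictions indexed by the $C$-orbits of cosets $\xi\Gamma$ of determinant $p$. Free orbits contribute zero. Through $\xi\mapsto\xi\Z^2$, the fixed cosets correspond to the $R$-stable sublattices of index $p$ in $\Z^2$. If $p$ is inert in $R$ there are none, so $\lambda_p=0$.

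If $p=\pi\pi'$ splits, with $\pi'$ conjugate to $\pi$, the fixed cosets are $\pi\Gamma$ and $\pi'\Gamma$. These two matrices commute with $C$, so they act on its cohomology through the coefficients. Since $R^\times$ maps onto $(R/lR)^\times$, we may take $\pi\equiv\pi'\equiv1\pmod{lR}$. They then act trivially on $\sigma$. As $\pi'_{22}=\pi_{11}$, we obtain
\begin{equation}\label{split}
\lambda_p=\eps(\pi_{11})+\eps(\pi_{22}),\qquad\pi_{11}\pi_{22}\equiv p\pmod{M'}.
\end{equation}
This proves the assertion for $\eps=\one$.

Now let $\lambda=\rho$. We have $\nu_2(p)=-\nu_1(p)$ at all inert primes, so $\nu_2=\nu_1\omega$ by Chebotarev's theorem. Hence $\eps_1=\eps_2$. By \eqref{split}, the numbers $\eps(\pi_{11})$ and $\eps(\pi_{22})$ have sum $2\eps_1(p)$ and product $\eps_1(p)^2$. So both equal $\eps_1(p)$. The discriminant of $R$ is prime to $M'$, so the diagonal entries give an isomorphism $R/M'R\simeq(\Z/M'\Z)^2$. Every ray class contains split primes. Thus for any unit $x$ modulo $M'$ we can find $\pi$ as above with $(\pi_{11},\pi_{22})\equiv(1,x)\pmod{M'}$. Then $\eps_1(x)=\eps_1(p)=1$, so $\eps_1=\one$.
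\end{proof}

If $l\leq3$ and $\rho=\one\oplus\omega$, let $\mathcal E$ be the set of conjugacy classes of elements of order $l$ in $\Gamma$. In all other cases let $\mathcal E=\emptyset$. Put
\[
\tau=\frac{|\mathcal E|}{2l},\qquad\tau(U)=\frac1{2l}\sum_{\gamma\in\mathcal E}\tr(\gamma\mid U).
\]
A matrix representing $\gamma\in\mathcal E$ has trace $0$ or $\pm1$ on every $\Sym^r$, and trace $0$ on $\Sym^{l-1}$. It has one fixed point on $\mathbf P^1(\Z/l^n\Z)$ if $n\leq1$, and none if $n\geq2$. Therefore
\begin{equation}\label{tau}
|\tau(V)|\leq\tau,\qquad\text{and}\qquad\tau(V)=0\ \text{ if }n\geq2\text{ or }k=l+1.
\end{equation}

\begin{lemma}\label{add}
We have $h_\rho(V)+2\tau(V)=\sum_\sigma m_\sigma\bigl(h_\rho(V_\sigma)+2\tau(V_\sigma)\bigr)$.
\end{lemma}

\begin{proof}
Suppose that $H^2(\Gamma,\sigma\otimes\eps)_\lambda=0$ whenever $m_\sigma>0$. By the long exact sequence, $H^2_\lambda$ vanishes, and $h_\lambda$ is additive, on modules with these composition factors. Let $L$ be a stable lattice in $V$ or $V_\sigma$ over a finite extension of $\Z_l$. Its cohomology is finitely generated. The sequence for multiplication by a uniformizer shows first that $H^2(\Gamma,L)_\lambda=0$, and then that $h_\lambda(\overline L)=h_\lambda(L\otimes\Q)$. Hence
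\begin{equation}\label{addl}
h_\lambda(V)=\sum_\sigma m_\sigma h_\lambda(V_\sigma).
\end{equation}
By Lemma~\ref{H2} this proves the result, unless $l\leq3$ and $\rho=\one\oplus\omega$.

In that case $\eps=\one$, so \eqref{addl} holds for every $\lambda\neq\rho$. For $U$ in characteristic zero, the free product decomposition gives
\[
\sum_\lambda h_\lambda(U)=\frac{[\mathrm{PSL}_2(\Z):\Gamma]}6\dim U-\sum_\gamma\frac{\tr(\gamma\mid U)}{\mathrm{order}(\gamma)},
\]
where $\gamma$ runs over the conjugacy classes of order $2$ or $3$. The classes of order $l$ contribute $-2\tau(U)$. The other terms on the right are multiples of values of the Brauer character of $\overline U$, so they are additive. Subtracting \eqref{addl} for all $\lambda\neq\rho$ finishes the proof.
\end{proof}

\subsection{The computation at $l$}

Let $\mu(a)$ be the number of composition factors of $\overline W$ of exponent $a$. Let $b(a)$ be the number of triples $(j,\phi_1,\phi_2)$, where $0\leq j\leq n$ and $\phi_1,\phi_2$ are characters modulo $l^j$ and $l^{n-j}$ with $\phi_1\phi_2=\phi$ and $\overline{\phi_1}=\omega^a$. Put
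\[
\kappa=\begin{cases}(k-1)/(l+1)&\text{if }n=0,\\(k-1)l^{n-1}&\text{if }n\geq1,\end{cases}
\qquad u=\sum_jl^{\min(j,n-j)-1}.
\]
The sum is over those $0<j<n$ for which the conductor of $\phi$ divides $l^{\max(j,n-j)}$. For such $j$ the character with the smaller modulus may be chosen freely. Hence
\begin{equation}\label{b}
b(a)=\begin{cases}[a\equiv0]&\text{if }n=0,\\ [a\equiv0]+[a\equiv t]+u&\text{if }n\geq1.\end{cases}
\end{equation}
Let $J(a)$ be the number of integers $j\equiv a$ with $0<j<\kappa$, increased by $\frac12$ if $n=0$ and $\kappa$ is an integer congruent to $a$. For $n\leq1$ we have $u=0$. For $n\geq2$ the definitions give $u\leq1+\frac{l^{n-2}-1}{l-1}$ and $J(a)\geq(k-1)\frac{l^{n-1}-1}{l-1}$. In particular, for $n\geq2$,
\begin{equation}\label{bounds}
J(a)\geq1,\qquad J(a)-u\geq l^{n-2}+k-3,\qquad2+(l-1)u\leq l^{n-2}+l.
\end{equation}

Let $I(x,y)$ be the mod~$l$ representation of $\GL_2(\F_l)$ induced from the character $\xi_{11}^x\xi_{22}^y$ of the upper triangular subgroup. Its composition factors are $\Sym^r\otimes\Det^x$ and $\Sym^{l-1-r}\otimes\Det^y$, where $r\equiv y-x$ and $0\leq r\leq l-2$ (see \cite[\S3]{AS86}).

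\begin{lemma}\label{local}
In the Grothendieck group we have
\begin{equation}\label{JH}
[\overline W]=[W_0]+\sum_{j=0}^{\lfloor\kappa\rfloor-1}[I(j,w-1-j)].
\end{equation}
Here $W_0=0$ if $\kappa$ is an integer. Otherwise $W_0$ is the irreducible representation $\Sym^{k-2-(l+1)\lfloor\kappa\rfloor}\otimes\Det^{\lfloor\kappa\rfloor}$. Moreover
\[
\mu(a)-b(a)=J(a)+J(w-a)-u.
\]
\end{lemma}

\begin{proof}
We compare Brauer characters at an $l$-regular element whose eigenvalues have multiplicative lifts $\alpha,\beta$. According as the element is central, split non-central or non-split, the character of $I(x,y)$ is $(l+1)\alpha^{x+y}$, $\alpha^x\beta^y+\alpha^y\beta^x$ or $0$. In the non-split case $\beta=\alpha^l$. It follows that for $r\geq l$
\[
[\Sym^r]=[I(0,r)]+[\Sym^{r-l-1}\otimes\Det],\qquad\text{where }\Sym^{-1}=0.
\]
Iterating gives \eqref{JH} for $n=0$.

For $n\geq1$ the three values of the character of $I_\phi$ are $(l+1)l^{n-1}\alpha^t$, $\alpha^t+\beta^t$ and $0$. So \eqref{JH} is clear at central and non-split elements. At the other elements, $\kappa\equiv k-1$ gives $\sum_{0\leq j<\kappa}(\alpha/\beta)^j=\sum_{0\leq j<k-1}(\alpha/\beta)^j$. Hence both sides equal $(\alpha^t+\beta^t)\sum_{j=0}^{k-2}\alpha^j\beta^{k-2-j}$.

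The exponents in \eqref{JH} are $0$, the integers $j$ and $w-j$ for $0<j<\kappa$, and also $w-\kappa$ if $\kappa$ is an integer. This last exponent is congruent to $t$ if $n\geq1$, and to $\kappa$ if $n=0$. Now use \eqref{b}.
\end{proof}

\subsection{The dimension formula}

Put $D=J(a_1)+J(a_2)-u$ if $\nu_1\neq\nu_2$, and let $D$ be half of this number if $\nu_1=\nu_2$. Put
\[
e=\sum_{M_1M_2=M'}\bigl(\text{$l$-part of }\varphi(\gcd(M_1,M_2))\bigr),
\]
where $\varphi$ is Euler's function and each $M_i$ is required to be a multiple of the conductor of $\eps_i$. As $N\mid M'$, we have $e\geq1$. If $N=1<M'$, then $e\geq2$, with equality exactly when $M'$ is prime.

Call $\sigma$ \emph{special} if $\sigma=\Det^i$ and $\rho\simeq\omega^i\oplus\omega^{i+1}$. Let $m$ be the number of special composition factors of $\overline W$. Let $\delta=1$ if $(\rho,k,\chi)=(\one\oplus\omega,2,\one)$, and $\delta=0$ otherwise. Finally put $\Sigma=\sum_\sigma m_\sigma s_\sigma$.

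\begin{prop}\label{dim}
We have
\begin{equation}\label{formula}
d=\Sigma+eD+(\tau-1)m-\tau(V)+\delta.
\end{equation}
Moreover, let $m_\sigma>0$. If $\sigma$ is special, then $s_\sigma=g(M')$. Otherwise $s_\sigma>0$ if and only if, for some numbering, $\sigma$ has exponent $a_1$ and $\nu_2/\nu_1$ is $M$-irregular.
\end{prop}

\begin{proof}
The Eisenstein subspace of $M_k(M,\chi)$ has a basis of series $\alpha_jE_k^{\chi_1,\chi_2}$ with $\chi_1\chi_2=\chi$ and $j\cond1\cond2\mid M$. The exception is $(k,\chi)=(2,\one)$, where the series $\alpha_jE_2$ contribute one dimension less \cite[Ch.~7]{Miy06}. Setting $L_1=j\cond1$, we may index these series by the factorizations $M=L_1L_2$, together with characters $\chi_i$ modulo $L_i$ whose product is $\chi$. Such a series gives rise to $\rho$ exactly when $\overline{\chi_1}\in\{\nu_1,\nu_2\}$.

We count those with $\overline{\chi_1}=\nu_1$. At $l$ there are $b(a_1)$ choices. Away from $l$, fix $M'=M_1M_2$. The parts of $\chi_1,\chi_2$ of order prime to $l$ are forced, and impose the conditions on conductors in the definition of $e$. The part of $\chi'$ of $l$-power order has squarefree conductor. So it is a product of characters of $l$-power order modulo $M_1$ and $M_2$, and the number of such factorizations is the $l$-part of $\varphi(\gcd(M_1,M_2))$. The count is therefore $e\,b(a_1)$. By \eqref{ES},
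\begin{equation}\label{hV}
h_\rho(V)=2d+e\sum b(a_1)-2\delta,
\end{equation}
where the sum is over the distinct ordered pairs $(\nu_1,\nu_2)$.

Apply this to $\rho\otimes\omega^{-i}$ and $(M',r+2,\chi_\sigma)$. If $\mathcal E\neq\emptyset$, then $r$ is $0$ or $l-1$, and accordingly $\tau(V_\sigma)$ is $\tau$ or $0$. We obtain
\[
h_\rho(V_\sigma)+2\tau(V_\sigma)=2s_\sigma+e\sum[a_1\equiv i]+\begin{cases}2\tau-2&\text{if $\sigma$ is special,}\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{local}, $\sum(\mu(a_1)-b(a_1))=2D$. So \eqref{formula} follows from \eqref{hV} and Lemma~\ref{add}.

The assertion on special $\sigma$ holds by definition. Let $\sigma$ be non-special. Apply \eqref{formula} to $\rho\otimes\omega^{-i}$ in level $M'$ and weight $r+2$, with any admissible character. There $D=m=\tau(V)=\delta=0$, so the dimension equals $s_\sigma$ whatever the character. Proposition~\ref{small} now gives the result.
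\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{ss:12}

We begin with Theorem~\ref{thm2}. If $l\leq3$ and $M'=1$, then $N=1$ and $\rho$ is exceptional. So the assumption of Section~\ref{s:coh} holds. By the definition of $J$ and by \eqref{bounds}, we have $D\geq0$, and $D>0$ exactly when (a) or (b) holds. As $\rho$ is not exceptional, \eqref{formula} reads
\[
d=\Sigma+eD.
\]
Thus $d>0$ if $D>0$. If $D=0$, then $n\leq1$ and $\mu(a_1)=b(a_1)$ for each numbering. By \eqref{b}, $\overline W$ then has a factor of exponent $a_1$ if and only if $a_1\equiv0$ or $a_1\equiv t$. By Proposition~\ref{dim}, the inequality $\Sigma>0$ is then equivalent to (c). This proves Theorem~\ref{thm2}.

For Theorem~\ref{thm1}(1), take $0\leq a_1\leq a_2\leq l-2$. The triple $(N,k',\tilde\eps)$ is admissible when $k'\geq2$ and $k'\equiv k$, with $k'$ even if $l=2$.

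If $a_1\geq1$, condition (c) fails, and (b) reads $k'-1\geq(l+1)a_1$. The least admissible solution is $1+(l+1)a_1+(a_2-a_1)=k$.

If $a_1=0$, then $k$ is the least admissible weight. Condition (c) is independent of $k'$ and is the condition in the statement. Condition (b) reads $k'-1\geq(l+1)(k-1)$, that is, $k'\geq lk-(l-k)$. As $2\leq k\leq l$, its least admissible solution is $lk$. This proves (1).

Part (2) is the case $M=1$ of Theorem~\ref{thm3}(1), proved below. The Serre weight is then $2+a(l+1)$, $l-1$ or $2$, hence smaller than $k_{\min}$.\qed

\subsection{Proof of Theorem~\ref{thm3}}

Let $\rho=\omega^a\oplus\omega^{a+1}$, so that $w-1\equiv2a$. For $l\geq5$, formula \eqref{JH} gives
\begin{equation}\label{m}
m=J(a)+[a\equiv0]-\iota,
\end{equation}
where $\iota=1$ if $n=0$ and $k/(l+1)$ is an integer congruent to $a+1$, and $\iota=0$ otherwise. Indeed, $I(j,w-1-j)$ contains $\Det^a$ exactly when $j\equiv a$, and then only once. If $n=0$, then $k$ is even, so $\kappa$ is not an integer. If moreover $\lfloor\kappa\rfloor\equiv a$, then $W_0$ is $\Det^a$ or $\Sym^{l-1}\otimes\Det^a$, according as $\iota$ is $0$ or $1$.

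\subsubsection*{Step 1: the case $M'=1$}

For $l\leq3$, every odd semi-simple two-dimensional mod~$l$ representation unramified outside $l$ is $\one\oplus\omega$, by theorems of Tate \cite{Tat94} and Serre \cite[p.~710]{Ser86}. This gives the claim.

Let $l\geq5$. Neither $\omega$ nor $\omega^{-1}$ is $1$-irregular, so $\Sigma=0$. Also $e=1$. Hence
\[
d=J(a+1)+\iota-[a\equiv0]-u+\delta.
\]
If $k=2$, $a\equiv0$ and $\chi$ has conductor dividing $l$, then $\chi=\one$ and $\delta=1$. So for $n=0$, $d$ is the number of $j\equiv a+1$ with $2\leq j\leq k/(l+1)$. For $n=1$, it is the number of such $j$ with $2\leq j\leq k-2$. For $n\geq3$, \eqref{bounds} gives $d\geq l-2>0$.

For $n=2$, the number of $j\equiv a+1$ with $2\leq j<(k-1)l$ is $d+u-\delta$. It is at least $2$ if $k\geq3$, and equals $1-[a\equiv0]$ if $k=2$. Moreover $u=0$ if $\chi$ is primitive, and $u=1$ otherwise. This proves (1).

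From now on $M'>1$, so $e\geq2$.

\subsubsection*{Step 2: the case $D>0$, $l\geq5$}

We must show that $d>0$. By \eqref{formula} and \eqref{m},
\[
d\geq\Sigma+\delta+J(a)-[a\equiv0]+2\bigl(J(a+1)-u\bigr).
\]
If $n\leq1$, then $u=0$ and the right side is positive. Indeed $J(a)+J(a+1)>0$, and for $a\equiv0$ this forces $J(1)\geq1$.

If $n\geq2$ and $d=0$, then \eqref{bounds} forces $a\equiv0$, $n=k=2$, $u=1$ and $\Sigma=\delta=0$. Hence $\phi=\one$, and $\chi'$ is non-trivial of $l$-power order. So $M'$ has a prime factor congruent to $1$ modulo $l$. By (D), $\Sigma\geq g(M')>0$, a contradiction.

\subsubsection*{Step 3: the case $D>0$, $l\leq3$}

Here $\rho=\one\oplus\omega$, and we must show that $d=0$ exactly in the cases of the table. The composition factors of $\overline W$ are $m\geq1$ special ones and $m'\geq1$ of dimension $l$. By Propositions~\ref{wt2} and~\ref{dim}, $\Sigma\geq m'$ if $\omega$ is $M$-irregular, and $\Sigma=0$ otherwise. Let $b$ be the sum of the $b(i)$ for $i$ modulo $l-1$. Then $2D=m+m'-b$, and \eqref{formula} becomes
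\begin{equation}\label{23}
d=(m'-b)+\Sigma+(e-2)D+\bigl(m\tau-\tau(V)\bigr)+\delta.
\end{equation}
By \eqref{tau}, all terms after the first are non-negative.

If $n=0$, then $m'=\lfloor k/(l+1)\rfloor$ and $b=1$. If $n\geq1$, then $m=m'=(k-1)l^{n-1}$ and $b=2+(l-1)u$. For $l=3$, the integer $k+t$ is even. Using \eqref{bounds}, we find that $m'>b$, and hence $d>0$, outside the following two cases.

\emph{The case $m'=b$.} For $l=3$ this occurs when $(n,k)$ is $(0,6)$ or $(1,3)$. For $l=2$ it occurs when $(n,k)$ is $(0,4)$, $(0,5)$ or $(1,3)$; when it is $(2,2)$ and $\phi\neq\one$; and when it is $(3,2)$ and $\phi$ has conductor dividing $4$.

Now $d=0$ if and only if the last four terms of \eqref{23} vanish. The first two of them vanish exactly when $M'$ is a prime $p$ with $p\not\equiv\pm1$ modulo $8$ (for $l=2$) or $9$ (for $l=3$). For such $p$, we have $\tau=0$ exactly when $p\equiv3\pmod8$, respectively $p\equiv2,5\pmod9$. If $\tau>0$, the third term can vanish only when $m=1$, that is, for $(l,n,k)=(2,0,4)$ and $p\equiv5\pmod8$. There $\tr(\gamma\mid V)=-\chi(\gamma_{22})$ with $\gamma_{22}^2\equiv-1\pmod p$, and $\chi$ is trivial or quadratic. So the term vanishes exactly when $\chi$ is quadratic. Finally, the condition $\delta=0$ matters only for $(M,k)=(8p,2)$, where it says that $\chi$ has conductor $4p$.

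\emph{The case $m'=b-1$.} This occurs when $n=k=2$ and $\phi=\one$. Then $m=m'=l$ and
\[
d=\Sigma+(e-2)\frac{l-1}2+l\tau+\delta-1.
\]
If $\omega$ is $M$-irregular, then $\Sigma\geq2$ and $d>0$. Otherwise $\Sigma=0$ and $M'$ is a power of a prime $p$. If $\chi=\one$, then $d=0$ exactly when $M'=p$ and $\tau=0$. If $\chi\neq\one$, then $p\equiv1$ modulo $4$ (for $l=2$) or $3$ (for $l=3$). In that case $l\tau=l-1$, and $d=0$ exactly when $l=2$ and $M'=p$.

The two cases together give precisely the table in (3).

\subsubsection*{Step 4: the case $D=0$}

Here $n\leq1$. If $m=0$, then $\delta=0$. Also $\tau(V)=0$, because for $l\leq3$ we must have $n=0$ and $k=l+1$. So $d=\Sigma$, and the argument of \S\ref{ss:12} applies.

If $m>0$, then $\rho=\one\oplus\omega$; for $l\geq5$ this follows from \eqref{m}. Hence $J(1)=0$. Together with $m>0$, this forces $k=2$ and then $\phi=\one$. If $n=1$, the factors of $\overline W$ are the trivial representation and $\sigma=\Sym^{l-1}$. Comparing \eqref{formula} in levels $M$ and $M'$ gives
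\[
d=d_\rho(M',2,\chi)+s_\sigma.
\]
By Propositions~\ref{small} and~\ref{dim}, this is positive exactly when $\omega$ is $M$-irregular, which is condition (c). If $n=0$, we are in situation (2).

\subsubsection*{Step 5: situation (2)}

The case $\chi=\one$ is Proposition~\ref{wt2}. Let $\chi\neq\one$; it is even and of $l$-power order.

Suppose that $\omega$ is $M$-irregular but $M$ is not Eisenstein. Then every prime factor of $M$ is congruent to $-1$ modulo $l$, and for $l=2$ the integer $M$ is a prime congruent to $7$ modulo $8$. No such $\chi$ exists for these $M$. In view of Proposition~\ref{small}, it follows that $\rho$ can arise only if $M$ is Eisenstein.

Assume then that $M$ is Eisenstein, so $g(M)\geq1$. Formula \eqref{formula} reads
\[
d=g(M)-1+\frac1{2l}\sum_{\gamma\in\mathcal E}\bigl(1-\chi(\gamma_{22})\bigr).
\]
The last term is real and non-negative, and it is positive under (ii). Under (i), oldforms give $g(M)\geq2$. In both cases $d>0$. It remains to show that, when (i) and (ii) fail, $d>0$ is equivalent to (iii).

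Let $p$ be a prime dividing the conductor of $\chi$, so $p\equiv1\pmod l$. If $l\geq5$, then $p$ is Eisenstein. The same is true if $M$ is a power of $p$, by the second paragraph of this step applied in level $p$. If $l\leq3$ and $M$ has another prime factor $r$, then $pr$ is Eisenstein. Since (i) fails, either $M=p$, or $l\leq3$ and $M=pr$. In particular $M$ is squarefree.

Let $P$ be the set of prime factors of $M$ that do not divide the conductor of $\chi$, and put $G=E_2^{\chi,\one}[P,\emptyset]\in M_2(M,\chi)$. Its coefficients lie in $\mathcal O=\Z_l[\zeta]$, which has uniformizer $\varpi=\zeta-1$. By Proposition~\ref{const}, $G$ vanishes at all cusps of $X_0(M)$ other than $0$. Since $\chi$ and $\chi^{-1}$ are conjugate over $\Q_l$, we have $\ct(G)=v(\Lambda)$, where $\Lambda=\Lambda_M(2,\chi)$.

Let $X=X_0(M)$ and $Y=X_1(M)/\ker\chi$ over $\mathcal O$, using the model in which $\infty$ is rational. Both are smooth and proper with geometrically connected fibres. The character $\chi$ is trivial on elliptic elements because (ii) fails, and on parabolic elements because $M$ is squarefree. So $Y\to X$ is \'etale on the generic fibre. The covering group acts faithfully on the special fibre, since distinct cusps remain distinct there. By purity, $Y\to X$ is \'etale. (It is a subcover of the Shimura covering; cf.\ \cite[II.2]{Maz77}.)

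The functions on $Y$ that transform by $\chi$ therefore form a line bundle $\mathcal L$ on $X$, which is trivial modulo $\varpi$. Sections of $\Omega^1\otimes\mathcal L$ are the forms in $S_2(M,\chi)$ with coefficients in $\mathcal O$. The form $G$ is a section with a simple pole at the cusp $0$, and its residue has valuation $v(\Lambda)$. For every $j$, the sections of $\mathcal L^{-1}$ modulo $\varpi^j$ are the constants killed by $\zeta-1$. By Serre duality, $\varpi$ kills $H^1(X,\Omega^1\otimes\mathcal L)$.

Suppose that (iii) holds. By the residue exact sequence, there is a section $G'$, with a simple pole at $0$ and no other, whose residue is $\varpi/\Lambda$ times that of $G$. Then $G-(\Lambda/\varpi)G'$ is a cusp form congruent to $G$. So $d>0$ by (A).

Conversely, let $F\in S_2(M,\chi)$ be an eigenform giving rise to $\rho$. It is new, since no proper divisor of $M$ is Eisenstein, and we normalize it. We claim that $F\equiv G$. At $l$ the Euler factors agree by (B). At a prime $s\mid M$, both Euler factors have degree one, $a_s(G)=s$, and $\overline{a_s(F)}\in\{1,s\}$ by (C). So they agree if $s\equiv1\pmod l$. The only other case is $l=3$, $M=pr$ and $s=r\equiv2\pmod3$. There $p\not\equiv\pm1\pmod9$, as $p$ is not Eisenstein, and Lemma~\ref{three} applies. This proves the claim.

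The reduction of $G$ is defined over the residue field of $\mathcal O$. So $G\equiv F_0$ for some $F_0\in S_2(M,\chi)$ with coefficients in $\mathcal O$. The reduction of $(G-F_0)/\varpi$ is then a differential on the special fibre of $X$ whose only possible pole is a simple pole at $0$. By the residue theorem, its residue vanishes. Hence $v(\Lambda/\varpi)>0$, which is (iii).\qed

\end{document}
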